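\documentclass[reprint,aps,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\ZD}{\mathbb Z_D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Two-dimensional parafermion stabilizer codes without string-like logical operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known two-dimensional (2D) stabilizer codes on $N$ parafermion modes have string-like logical operators and distance $O(\sqrt N)$. For $\ZD$ parafermions with any odd $D\ge3$, we construct local 2D codes that encode $k$ qudits with distance $(1-o(1))N/(2k+1)$. For fixed $k$ they have no string-like logical operators, which settles a problem of G\"ung\"ord\"u, Nepal and Kovalev. We then address thermal stability. If the generators are products of nearby bilinears in consecutive modes, the energy barrier is bounded even when parity is conserved. If only the supports of the generators must be local, every qudit code with sparse checks maps to a 2D parafermion code with amplified distance and a stretched-exponential memory time at low temperature. We also prove a Singleton bound for parafermion codes and give codes that attain it.
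\end{abstract}
\maketitle

\section{Introduction}

Topological codes protect quantum information by spreading it over a lattice~\cite{Kitaev2003}. In two dimensions this protection has sharp limits. A qudit stabilizer code with local generators on an $L\times L$ lattice always has a \emph{string-like} logical operator, meaning one supported on a strip of bounded width. Its distance is therefore $O(L)$ and its energy barrier is bounded~\cite{BT}. More generally, $kd^2=O(L^2)$ for $k$ encoded qudits and distance $d$~\cite{BPT}. Codes without string-like operators~\cite{Haah} and, recently, self-correcting memories~\cite{BDL,Yuan} have been found in three dimensions.

Bravyi, Terhal and Leemhuis asked whether fermions can do better~\cite{BTL}. They showed that 2D Majorana codes obey the same distance bounds, and always have a parity-conserving logical operator supported on at most two strips. G\"ung\"ord\"u, Nepal and Kovalev~\cite{GNK} extended the stabilizer formalism to $\ZD$ parafermions~\cite{Fendley}. They found $[[8,1,3]]_3$ and $[[6,1,3]]_7$ codes, and a locality-preserving map from $[[n,k,d]]_D$ qudit codes to $[[4n,k,2d]]_D$ parafermion codes. For $D$ an even power of a prime, they also built a toric code with parity-violating logical operators. The 2D codes obtained in these ways have distance $O(\sqrt N)$ on $N$ modes. Reference~\cite{GNK} left open whether parity-conserving string-like logical operators can be avoided, and raised the related question of stability at finite temperature. We know of no later progress on either question for parafermions.

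In this paper we answer both questions for odd $D$, using the definitions of code, weight and distance of Ref.~\cite{GNK}. Our main result is a local 2D code whose distance is \emph{linear} in $N$ (Theorem~\ref{thm:lattice}). Like the toric code of Ref.~\cite{GNK}, it has parity-violating logical operators. For two encoded qudits its distance is about $N/5$, compared with at most $\sqrt{N/2}$ for that code.

Thermal stability depends on a distinction that is absent for qudits: a parafermion operator with small support need not commute with distant modes. We call a code \emph{local} if its generators have small supports, as in Refs.~\cite{BTL,GNK}. We call it \emph{strictly local} if they are products of nearby bilinears $\gamma_i\gamma_{i+1}^\dagger$, and so do commute with distant modes. Our linear-distance codes are strictly local. We prove that strictly local 2D codes have a bounded energy barrier even under parity conservation (Theorem~\ref{thm:nogo}). Local 2D codes, in contrast, can be self-correcting and have distance $N^{1-\epsilon}$ at the same time (Theorem~\ref{thm:map} and Corollary~\ref{cor:toric}).

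Section~\ref{sec:bg} fixes notation. Section~\ref{sec:tree} constructs the linear-distance codes and bounds the energy barrier. Section~\ref{sec:ex} gives examples of optimal codes. Section~\ref{sec:map} maps qudit codes to self-correcting parafermion codes, and Section~\ref{sec:end} concludes.

\section{Background}
\label{sec:bg}

\subsection{Parafermion operators}

Throughout, $D\ge3$ is odd, $\omega=e^{2\pi i/D}$, and $\frac12$ denotes the inverse of $2$ in $\ZD$. An even number $N$ of parafermion modes act on a space of dimension $D^{N/2}$ and obey
\begin{equation}
\gamma_i^D=1,\qquad \gamma_i\gamma_j=\omega\gamma_j\gamma_i\quad(i<j).
\end{equation}
We identify a vector $y\in\ZD^N$ with the operator
\begin{equation}
W(y)=\omega^{-\frac12\sum_{i<j}y_iy_j}\,\gamma_1^{y_1}\cdots\gamma_N^{y_N}.
\end{equation}
Thus the unit vector $e_i$ stands for $\gamma_i$. One has $W(y)W(z)=\omega^{\frac12\ip yz}W(y+z)$, where
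\begin{equation}
\ip yz=y\cdot\Lambda z,\qquad \Lambda_{ij}=\sgn(j-i).
\end{equation}
Two operators commute iff $\ip yz=0$. The \emph{weight} of $y$ is its number of nonzero entries, and its \emph{charge} is $q(y)=\sum_iy_i$. It conserves parity, or is \emph{neutral}, if $q(y)=0$. A neutral vector supported on an interval of consecutive modes commutes with every mode outside that interval. The total charge operator $Q=\sum_i(-1)^ie_i$ satisfies $\Lambda Q=(1,\dots,1)$, so $\ip yQ=q(y)$.

Our constructions rest on the identity
\begin{equation}
\ip{e_i-e_j}{y}=y_i+2\sum_{i<l<j}y_l+y_j\qquad(i<j).
\label{eq:chord}
\end{equation}
For odd $D$, the bilinear $\gamma_i\gamma_j^\dagger$ therefore detects the charge between its two modes. For Majorana fermions the middle term vanishes.

The matrix $\Lambda$ is invertible, with $(\Lambda^{-1})_{ij}=(-1)^{i+j}\Lambda_{ij}$. Hence the commutant $U^\perp$ of a subgroup $U\subseteq\ZD^N$ satisfies $|U||U^\perp|=D^N$, $U^{\perp\perp}=U$ and $(U\cap U')^\perp=U^\perp+U'^\perp$. We write $V_I$ for the vectors supported on a set $I$ of modes. Then $V_I^\perp$ consists of the $y$ for which $\Lambda y$ vanishes on $I$.

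\subsection{Parafermion stabilizer codes}

A code is a subgroup $\cS$ of neutral vectors contained in its centralizer $\cC=\cS^\perp$. The code space has dimension $D^k=D^{N/2}/|\cS|$~\cite{GNK}, so $|\cC/\cS|=D^{2k}$. The \emph{logical operators} are the elements of $\cC\setminus\cS$. Their least weight is the distance $d$, and we write $[[N,k,d]]_D$ for the parameters. Generators are \emph{independent} if they form a basis of $\cS$ over $\ZD$, in which case there are $N/2-k$ of them.

\subsection{Locality and energy}

Place the modes on a square lattice. We assume that the number of modes on a site, and the number of generators acting on it, are bounded independently of the lattice size. A neutral vector can be written as
\begin{equation}
s=\sum_{i=1}^{N-1}g_i(s)\,(e_i-e_{i+1}),\qquad g_i(s)=\sum_{l\le i}s_l .
\end{equation}
The \emph{extent} of $s$ is the union of the pairs $\{i,i+1\}$ with $g_i(s)\neq0$. Since $s_i=g_i-g_{i-1}$ and $(\Lambda s)_i=-g_i-g_{i-1}$, the extent contains the supports of both $s$ and $\Lambda s$.

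\begin{definition}
A generating set is \emph{local} if the supports of its members have bounded diameter. It is \emph{strictly local} if their extents have bounded diameter.
\end{definition}

For example, the four-mode embedding of Ref.~\cite{GNK} turns a local qudit code into a strictly local parafermion code.

The Hamiltonian of a generating set is $H=\sum_s(1-\Pi_s)$, where $\Pi_s$ projects onto $W(s)=1$. An error $y$ \emph{violates} the generator $s$ if $\ip sy\ne0$. The values $\ip sy$ form its \emph{syndrome}, and its energy $E(y)$ is the number of violated generators. Note that $E(y+z)\le E(y)+E(z)$.

\section{Parafermion codes on trees}
\label{sec:tree}

\subsection{Construction and distance}

Take a finite tree drawn in the plane. Choose a root, and mark $2k\ge2$ leaves other than the root. The root and the marked leaves are the \emph{terminals}. An edge is \emph{marked} if it ends at a marked leaf, and \emph{ordinary} otherwise. ``Below'' means farther from the root.

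Walk once around the tree, starting at the root, so that every edge is traversed once downwards and once upwards. Put one mode on each traversal of an ordinary edge, and a single mode on each marked edge. Number the modes in the order in which the walk meets them. An ordinary edge $\eps$ then carries two modes $i(\eps)<j(\eps)$, and the modes between them are exactly those on the edges below $\eps$.

\begin{definition}
The \emph{tree code} is generated by the bilinears $s_\eps=e_{i(\eps)}-e_{j(\eps)}$ of the ordinary edges.
\end{definition}

\begin{theorem}
\label{thm:tree}
The tree code encodes $k$ qudits. Its distance is the length of the shortest path between two terminals.

If the root is a leaf, the least weight of a parity-violating logical operator is the distance from the root to the nearest marked leaf. The least weight of a parity-conserving one is then the least distance between two marked leaves.
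\end{theorem}

\begin{proof}
For a vector $y$, let $y(\eps)$ be the sum of its entries on the modes of the edge $\eps$. Define the flux $\phi(\eps)$ as the sum of its entries on $\eps$ and on all edges below $\eps$. Then
\begin{equation}
\phi(\eps)=y(\eps)+\sum_{\eps'}\phi(\eps'),
\label{eq:flux}
\end{equation}
where $\eps'$ runs over the edges directly below $\eps$. Every function $\phi$ on the edges arises from some $y$. For an ordinary edge, Eq.~(\ref{eq:chord}) gives
\begin{equation}
\ip{s_\eps}{y}=2\phi(\eps)-y(\eps)=\phi(\eps)+\sum_{\eps'}\phi(\eps').
\label{eq:gauss}
\end{equation}

The group $\cS$ consists of the $y$ with $y(\eps)=0$ on every edge, or equivalently with $\phi=0$. By Eq.~(\ref{eq:gauss}) its elements commute. It has $(N-2k)/2$ independent generators, so it encodes $k$ qudits.

Each nonterminal vertex is the lower end of exactly one ordinary edge. By Eq.~(\ref{eq:gauss}), $y\in\cC$ iff the fluxes of the edges at each nonterminal vertex sum to zero. In that case $y(\eps)=2\phi(\eps)$ on ordinary edges and $y(\eps)=\phi(\eps)$ on marked edges. As $2$ is invertible, the weight of $y$ is at least the number of edges with nonzero flux. Equality holds if each $y(\eps)$ is placed on a single mode.

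For a logical operator, the edges with nonzero flux form a nonempty forest in which every vertex of degree one is a terminal. Each component of this forest contains a path between two terminals. Conversely, given such a path, the flux that alternates between $1$ and $-1$ along it and vanishes elsewhere satisfies all vertex conditions. This proves the distance formula.

If the root is a leaf, $q(y)$ equals the flux of its edge. The forest thus contains the root iff $q(y)\ne0$, and the last two claims follow.
\end{proof}

The protection against parity-violating errors can therefore be tuned through the length of the branch leading to the root. This does not affect the protection against parity-conserving errors.

\subsection{Linear distance on the square lattice}

\begin{theorem}
\label{thm:lattice}
Let $k\ge1$ and let $L$ be a multiple of $2k+1$. There is a strictly local code on the $L\times L$ lattice with parameters
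\begin{equation}
\Big[\Big[\,2L^2-2k-2,\ k,\ \frac{L(2L-1)}{2k+1}\,\Big]\Big]_D .
\end{equation}
It has parity-violating logical operators. There are at most two modes on each lattice edge, and consecutive modes lie on equal or adjacent edges. Each generator acts on at most six modes around one vertex.
\end{theorem}

\begin{proof}
Put $h=L/(2k+1)$. We build a spanning tree whose spine is the first column of the lattice. Divide the remaining vertices into $2k+1$ bands of $h$ rows. Fill each band with a zigzag path that starts at its lower left vertex, and join that vertex to the spine by a horizontal edge. This gives $2k+1$ legs of $h(L-1)$ edges, attached to the spine at spacing $h$. Take the end of one leg as the root and mark the ends of the others.

The tree has $L^2-1$ edges, so $N=2(L^2-1)-2k$. By Theorem~\ref{thm:tree}, parity-violating logical operators exist and $d=2h(L-1)+h$.

For each nonterminal vertex $v$, define the star operator
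\begin{equation}
A_v=\sum_{i\text{ at }v}(e_i-e_{i+1}).
\end{equation}
Here ``$i$ at $v$'' means that the walk passes through $v$ between modes $i$ and $i+1$. The extent of $A_v$ lies on the at most three tree edges at $v$. If $\eps$ is the edge above $v$, then $A_v=s_\eps-\sum s_{\eps'}$, summed over the ordinary edges directly below $\eps$. This relation is triangular, so the $A_v$ generate $\cS$.
\end{proof}

\begin{corollary}
For fixed $k$ and large $L$, no set of $o(L^2)$ modes supports a logical operator of this code. In particular, no logical operator of any charge is supported on a bounded number of strips of bounded width.
\end{corollary}

This solves the open problem of Ref.~\cite{GNK}. It also shows that $kd^2=O(N)$ fails for parafermions, since here $kd=\Theta(N)$.

\subsection{Energy barrier of strictly local codes}

A large distance does not imply a large energy barrier. The next theorem adapts the strip argument of Refs.~\cite{BT,BTL}. The new point is that an operator of large weight can still be built at low energy if $\Lambda y$, rather than $y$, lies in a strip. We exclude operators in $\cS+\ZD Q$, which only measure the total charge.

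\begin{theorem}
\label{thm:nogo}
Suppose a strictly local 2D code has a neutral logical operator outside $\cS+\ZD Q$. Then some such operator is a product of neutral two-mode errors whose partial products all have bounded energy. The bound depends only on the locality constants.
\end{theorem}

\begin{proof}
Let the extents have diameter at most $r$. Each mode lies in a bounded number of extents, so single-mode errors have bounded energy. Cut the lattice into horizontal strips of $r$ rows, and let $I$ be the set of modes in the odd strips. An extent meets at most one odd strip and at most one even strip.

Let $G$ be the set of $y\in\cC$ that can be reached from $0$ by single-mode steps at energy at most $E_0$. Adding an element of $\cC$ does not change energies, so $G$ is a group. We claim that, for a large enough constant $E_0$,
\begin{equation}
G\supseteq\cS+(\cC\cap V_I)+(\cC\cap V_I^\perp)+\ZD Q .
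\label{eq:G}
\end{equation}

The generators of $\cS$ have bounded weight and hence lie in $G$. If $y\in\cC\cap V_I$, its restriction to each odd strip is in $\cC$. Apply one such restriction mode by mode from left to right. A generator is violated only if its extent contains both a processed and an unprocessed mode of the strip. Only a bounded number of generators do so at any time.

For the last two terms, let $y^{\le i}$ be the restriction of $y$ to the modes $1,\dots,i$. For neutral $s$, the definition of $\Lambda$ gives
\begin{equation}
\ip s{y^{\le i}}=\sum_{l\le i}s_l(\Lambda y)_l+g_i(s)\big[2q(y^{\le i})-q(y)\big].
\label{eq:trunc}
\end{equation}
For $y=Q$ the right side is a multiple of $g_i(s)$. It vanishes unless mode $i$ is in the extent of $s$, so $Q\in G$. For $y$ a multiple of $\Lambda^{-1}e_j$, it vanishes unless mode $i$ or mode $j$ is in the extent. Such a vector can therefore be applied in index order at bounded energy.

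Now let $y\in\cC\cap V_I^\perp$. Then $x=\Lambda y$ is supported on the even strips, and $s\cdot x=0$ for every generator. The same holds for the restriction of $x$ to each even strip. Apply the vectors $x_j\Lambda^{-1}e_j$ one at a time, strip by strip and from left to right. A partial sum violates $s$ only if the support of $s$ contains both a processed and an unprocessed mode of the current strip. The vector being applied adds a bounded energy. This proves Eq.~(\ref{eq:G}).

It follows that
\begin{equation}
G^\perp\subseteq\cC\cap(\cS+V_I^\perp)=\cS+(\cC\cap V_I^\perp)\subseteq G .
\end{equation}
Let $G_0$ be the neutral part of $G$, so that $G_0^\perp=G^\perp+\ZD Q\subseteq G$. Suppose $G_0\subseteq\cS+\ZD Q$. Then every neutral element of $\cC$ lies in $G_0^\perp$, hence in $G_0$, hence in $\cS+\ZD Q$. This contradicts the hypothesis.

So $G$ contains a neutral logical operator outside $\cS+\ZD Q$. In its sequence of steps, replace each $ae_j$ by $a(e_j-e_1)$. The intermediate errors change only by multiples of $e_1$, which have bounded energy, and the final operator is unchanged.
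\end{proof}

If the occupied sites form a connected set, each step $a(e_j-e_1)$ can be split into hops between neighboring sites, again at bounded energy. Parity conservation thus cannot give a strictly local 2D code a growing energy barrier.

\section{Examples of optimal parafermion codes}
\label{sec:ex}

In this section $D$ is an odd prime and $k\ge1$.

\subsection{Codes with two-mode generators}

\begin{theorem}
Every $[[N,k,d]]_D$ code generated by two-mode operators has $N\ge(2k+1)d-2k$. Equality is attained for all $k$ and all even $d$.
\end{theorem}

\begin{proof}
After rescaling, the generators are distinct vectors $e_i-e_j$ with $i<j$. By Eq.~(\ref{eq:chord}), the form $\ip\cdot\cdot$ takes the value $\pm1$ on two of them that share a mode, and $\pm2$ on two whose modes interlace. The intervals $[i,j]$ are therefore nested or disjoint, with distinct endpoints. Their nesting defines a tree whose marked edges are the $2k$ unpaired modes, and the code is the code of this tree.

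The walk around the tree has length $N+2k$ and visits all $2k+1$ terminals. Theorem~\ref{thm:tree} gives $N+2k\ge(2k+1)d$. A star with $2k+1$ legs of length $d/2$ attains equality.
\end{proof}

The code of Theorem~\ref{thm:lattice} meets this bound up to a factor $1-O(1/L)$. As a small example, take the star with legs of lengths $1,2,2$, rooted at the end of the short leg. It gives
\begin{equation}
\cS=\langle\gamma_1\gamma_8^\dagger,\ \gamma_2\gamma_4^\dagger,\ \gamma_5\gamma_7^\dagger\rangle ,
\end{equation}
up to phases. This is an $[[8,1,3]]_D$ code for every odd $D$. The $D=3$ code of Ref.~\cite{GNK} has the same parameters with four-mode generators.

\subsection{Codes attaining a Singleton bound}

The following is a parafermion counterpart of the quantum Singleton bound~\cite{Rains} and of quantum Reed-Solomon codes~\cite{GGB}.

\begin{theorem}
Every $[[N,k,d]]_D$ parafermion code has $d\le N/2-k+1$. If the even number $N$ divides $D-1$, equality is attained for all $1\le k\le N/2$.
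\end{theorem}

\begin{proof}
For the bound we may assume $d\ge2$. Let $I$ be the first $d-1$ modes. Let $J$ be the next $d-1$ modes, or all remaining modes if there are fewer. Since $\cC\cap V_I\subseteq\cS$, taking commutants gives $\cC\subseteq\cS+V_I^\perp$. Hence $\cC\cap V_I^\perp$ maps onto $\cC/\cS$.

The neutral vectors on $J$ form a subspace $U\subseteq V_I^\perp$ of dimension $|J|-1$, and $\cC\cap U\subseteq\cS$. Therefore
\begin{equation}
2k\le\dim V_I^\perp-\dim U=N-|I|-|J|+1 .
\end{equation}
As $k\ge1$, the sets $I$ and $J$ do not exhaust the modes, so $|J|=d-1$. The bound follows because $N$ is even.

For the construction, let $\zeta\in\ZD$ have order $N$ and put $m=N/2-k$. For $1\le a\le m$ define
\begin{equation}
(s_a)_j=(-1)^j\big(\zeta^{aj}+\zeta^{a(j-1)}-2\big).
\end{equation}
Then $g_j(s_a)=(-1)^j(\zeta^{aj}-1)$. Thus $s_a$ is neutral and $(\Lambda s_a)_j=(\zeta^{-a}-1)(-\zeta^a)^j$. The product $\ip{s_a}{s_b}$ is a combination of $\sum_j\zeta^{(a+b)j}$ and $\sum_j\zeta^{bj}$. Both sums vanish because $0<b<a+b<N$.

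The centralizer is defined by the equations $\sum_j(-1)^j\zeta^{aj}y_j=0$. By the Vandermonde determinant, any $m$ columns of this system are independent. So the generators are independent and $d\ge m+1$.
\end{proof}

In particular, no prime $D$ allows distance three with fewer than six modes. The $[[6,1,3]]_7$ code of Ref.~\cite{GNK} therefore cannot be shortened by going to the primes $D>7$, which were out of reach of the search performed there.

\section{Mapping qudit codes to self-correcting parafermion codes}
\label{sec:map}

The mapping has three steps: embedding, folding and copying. Besides the distance, we keep track of a second parameter. A \emph{kink} of $y$ is an index $i$ with
\begin{equation}
y_i+y_{i+1}=(\Lambda y)_i-(\Lambda y)_{i+1}\neq0 .
\label{eq:kink}
\end{equation}
The \emph{kink distance} $\kappa$ of a code is the least number of kinks of a logical operator.

\subsection{Embedding}

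The first step is the map of Ref.~\cite{GNK}. Each qudit becomes a quartet of consecutive modes, with
\begin{equation}
\begin{gathered}
\tilde Z=e_2-e_1,\qquad\tilde X=e_3-e_1,\\
\tilde Q=-e_1+e_2-e_3+e_4 .
\end{gathered}
\end{equation}
These vectors form a basis of the neutral vectors of the quartet, and $\ip{\tilde Z}{\tilde X}=1$. Each $\tilde Q$ is added to the stabilizer, which forces elements of $\cC$ to be neutral on every quartet.

An $[[n,k,d]]_D$ code with $n-k$ independent generators thus becomes a code on $4n$ modes with $2n-k$ independent generators. On at least $d$ quartets, a logical operator is not a multiple of $\tilde Q$. On each of these it has a kink and weight at least two. The new code has distance at least $2d$ and $\kappa\ge d$.

\subsection{Folding}

Replace each mode $j$ of a code by a \emph{block} of $2\ell-1$ consecutive modes $(j,t)$, with $-\ell<t<\ell$, keeping the order of the blocks. For a vector $y$, let $\bar y_j$ be its charge on block $j$. For a vector $u$ on the original modes and $0\le t<\ell$, set
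\begin{equation}
\begin{aligned}
X_t(u)&=\tfrac12\sum_ju_j(e_{j,-t}+e_{j,t}),\\
Z_t(u)&=\sum_ju_j(e_{j,-t}-e_{j,t}).
\end{aligned}
\end{equation}
Note that $Z_0=0$. Every vector on the blocks has a unique expansion $\sum_{t\ge0}X_t(u_t)+\sum_{t\ge1}Z_t(v_t)$, and then $\bar y=\sum_tu_t$.

Reflecting a block reverses the sign of the form on it. So two symmetric vectors on the same block commute, as do two antisymmetric ones. Together with Eq.~(\ref{eq:chord}), this gives
\begin{equation}
\begin{aligned}
\ip{X_t(u)}{X_{t'}(v)}&=\ip uv,\\
\ip{Z_t(u)}{Z_{t'}(v)}&=0,\\
\ip{Z_t(u)}{X_{t'}(v)}&=[1+\sgn(t-t')]\,u\cdot v\quad(t\ge1).
\end{aligned}
\label{eq:XZ}
\end{equation}

The next lemma multiplies the distance by $\ell$ at a cost linear in $\ell$. Its ancillas follow the pattern of a product with a repetition code~\cite{TZ,Hastings}. For qudit CSS codes, such a product increases only one of the two distances.

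\begin{lemma}[Folding]
\label{lem:fold}
Let $\cS_0$ be an $[[N_0,k,d_0]]_D$ code with independent generators $s_1,\dots,s_m$ and kink distance $\kappa_0$. For each $\ell\ge1$ there is a code $\cS_1$ encoding $k$ qudits, with distance at least $\ell d_0$ and kink distance at least $\kappa_0/2$.

Its modes and generators split into $\ell$ layers, each with at most $2N_0+4m$ modes and at most as many generators. A generator acts only on its own layer and the adjacent ones. Its weight is bounded in terms of the largest weight of an $s_a$ and the largest number of $s_a$ acting on one mode.
\end{lemma}

\begin{proof}
For $1\le t<\ell$ put $Y_t=Z_t-Z_{t-1}$. By Eq.~(\ref{eq:XZ}),
\begin{equation}
\ip{Y_t(u)}{X_{t'}(v)}=\theta_{tt'}\,u\cdot v .
\end{equation}
The nonzero coefficients are $\theta_{tt}=1$, $\theta_{10}=2$, and $\theta_{t,t-1}=1$ for $t\ge2$.

After the blocks, append an ancilla quartet $(a,t)$ for each $1\le a\le m$ and $1\le t<\ell$. Let $\cS_1$ be generated by all $\tilde Q_{a,t}$ and by
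\begin{equation}
\begin{aligned}
A_{a,t}&=X_t(s_a)+\sum_{t'}\theta_{t't}\tilde X_{a,t'}&&(0\le t<\ell),\\
B_{j,t}&=Y_t(e_j)-\sum_a(s_a)_j\tilde Z_{a,t}&&(1\le t<\ell).
\end{aligned}
\end{equation}
Layer $t$ consists of the modes $(j,\pm t)$, the quartets $(a,t)$ and the generators with index $t$. The claims about layers and weights can be read off.

All generators are neutral. We have $\ip{B_{j,t}}{A_{a,t'}}=\theta_{tt'}(s_a)_j-(s_a)_j\theta_{tt'}=0$, and the other pairs commute by Eq.~(\ref{eq:XZ}). The parts of the $A$'s and $B$'s on the blocks are independent. So there are $m\ell+(N_0+m)(\ell-1)$ independent generators on $(2\ell-1)N_0+4m(\ell-1)$ modes, and $N_0/2-m=k$ qudits are encoded.

For $b\in\cC_0=\cS_0^\perp$ define
\begin{equation}
F(b)=X_0(b)+2\sum_{t\ge1}(-1)^tX_t(b).
\end{equation}
It commutes with every $B_{j,t}$ by the values of $\theta$, and with every $A_{a,t}$ because $\ip{s_a}b=0$. Thus $F(b)\in\cC_1$. An element of $\cS_1$ has all its components $u_t$ in $\cS_0$, so $F(b)\in\cS_1$ implies $b\in\cS_0$. Since $|\cC_0/\cS_0|=|\cC_1/\cS_1|$, the induced map $\cC_0\to\cC_1/\cS_1$ is onto and has kernel $\cS_0$.

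A logical operator $y$ of $\cS_1$ therefore lies in $F(b)+\cS_1$ for a logical operator $b$ of $\cS_0$. Each of its $\ell$ components $u_t$ is a unit multiple of $b$ modulo $\cS_0$, and so has weight at least $d_0$. Hence $y$ has weight at least $d_0$ in every layer.

Finally, $\bar y\in(-1)^{\ell-1}b+\cS_0$ has at least $\kappa_0$ kinks. If $\bar y_j+\bar y_{j+1}\ne0$, then $y$ has a nonzero sum over blocks $j$ and $j+1$. These form an even number of consecutive modes, so $y$ has a kink among them. Each kink of $y$ is obtained from at most two values of $j$.
\end{proof}

\subsection{Copying}

By Eq.~(\ref{eq:XZ}), the vectors $X_t(e_j)$ for different $t$ are commuting copies of $\gamma_j$ with disjoint supports. We use them to make one mode available throughout a region of the plane. The layout resembles those used to embed sparse qubit codes in a lattice~\cite{LWH,BW}. The copies themselves have no qudit analog, since qudit operators with disjoint supports always commute.

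\begin{definition}
A \emph{layout} of a code on a square array of cells assigns to each mode $j$ a nonempty set $\Omega_j$ of cells, connected through shared sides. It assigns to each generator $s$ a cell that belongs to $\Omega_j$ whenever $s_j\ne0$. The layout has \emph{congestion} $\nu$ if each cell belongs to at most $\nu$ sets $\Omega_j$ and is assigned at most $\nu$ generators.
\end{definition}

Take a layout of a code $\cS_1$ on $N_1$ modes, and subdivide each cell into $R\times R$ sites. Replace mode $j$ by a block of $2\ell_j-1$ modes, where $\ell_j=R^2|\Omega_j|$. Label the sites of $\Omega_j$ by $t=0,\dots,\ell_j-1$ in any order. On the site $z$ with label $t$, place the modes $(j,\pm t)$ and define
\begin{equation}
\xi_{j,z}=\tfrac12(e_{j,-t}+e_{j,t}).
\end{equation}
These vectors have charge one and are symmetric in their blocks, so $\ip{\xi_{j,z}}{\xi_{j',z'}}=\sgn(j'-j)$. Let $\cS_2$ be generated by
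\begin{equation}
\xi_{j,z}-\xi_{j,z'}\qquad\text{and}\qquad\sum_js_j\,\xi_{j,z}.
\label{eq:copy}
\end{equation}
There is a generator of the first kind for each pair of neighboring sites $z,z'$ of $\Omega_j$. There is one of the second kind for each generator $s$ of $\cS_1$ and each site $z$ of its cell.

\begin{lemma}[Copying]
\label{lem:copy}
$\cS_2$ is a code with at most $2\nu$ modes per site, and each generator acts on one site or on two neighboring sites. The map $y\mapsto\bar y$ induces an isomorphism $\cC_2/\cS_2\to\cC_1/\cS_1$. The distance of $\cS_2$ is at least that of $\cS_1$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the span of all $\xi_{j,z}$. The map $y\mapsto\bar y$ sends $\Xi$ onto $\ZD^{N_1}$ and preserves both the form and the charge. Its kernel on $\Xi$ has order $D^{\sum_j(\ell_j-1)}$. The generators of the first kind span this kernel, because each $\Omega_j$ is connected.

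Hence $\cS_2=\{y\in\Xi:\bar y\in\cS_1\}$, which consists of commuting neutral vectors. We have added $2\sum_j(\ell_j-1)$ modes, so $k$ is unchanged. The group $\{y\in\Xi:\bar y\in\cC_1\}$ lies in $\cC_2$ and has the same order, so it equals $\cC_2$. The weight of $y$ is at least that of $\bar y$, which gives the distance.
\end{proof}

\subsection{Thermal stability}

We use the standard model of a thermal stabilizer memory~\cite{AHHH,CLBT}. A \emph{bath of weight $w$} at temperature $T$ changes the accumulated error by Markovian jumps $y\to y+\eta$, where $\eta$ has weight at most $w$. The rates depend on $y$ only through its syndrome. They obey detailed balance for $\pi(y)\propto e^{-E(y)/T}$, and their sum over $\eta$ is at most $\Gamma$. The weak-coupling master equation takes this form when the operators $W(\eta)$ couple to independent reservoirs. We do not require $\eta$ to be neutral or geometrically local.

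A decoder selects a representative error for each syndrome. As in Refs.~\cite{AHHH,CLBT}, a state is stored by applying to a code state the representative of a Gibbs-distributed syndrome. At time $\tau$ the syndrome is measured and its representative is undone. Let $P_{\rm fail}(\tau)$ be the probability that the net operator is not in the stabilizer.

\begin{lemma}
\label{lem:thermal}
Let $\cS_2$ occupy an $L\times L$ lattice, and let $\cS_1$ have kink distance greater than $2w$. There is a decoder such that, for every bath of weight $w$ with $T\le1/\ln(48\nu D)$,
\begin{equation}
P_{\rm fail}(\tau)\le(1+\Gamma\tau)\,L^2\,2^{-R}.
\label{eq:fail}
\end{equation}
\end{lemma}

\begin{proof}
A decoder is equivalent to a function $\lambda$ from errors to $\cC_2/\cS_2$ with $\lambda(y+y')=\lambda(y)+[y']$ for $y'\in\cC_2$. The representatives are errors with $\lambda=0$. Storage fails iff $\lambda(y_\tau)\ne\lambda(y_0)$. Adding a uniformly random element of $\cC_2$ to $y_0$ does not affect this event, and makes the process stationary with law $\pi$.

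\emph{The decoder.} Attach each generator of the first kind in Eq.~(\ref{eq:copy}) to its left or lower site, and each of the second kind to its own site. A site receives at most $3\nu$ generators. Call it \emph{faulty} if one of them is violated. Call $y$ \emph{bad} if there is a chain of $R$ distinct faulty sites in which successive sites are nearest or diagonal neighbors. Otherwise call $y$ \emph{good}. This depends only on the syndrome.

Let $y$ be good. By planar duality for site percolation~\cite{Grimmett}, each rectangle with both sides at least $R$ is crossed horizontally and vertically by nearest-neighbor paths of non-faulty sites. We call these \emph{clean crossings}.

Put $\sigma_{j,z}=\ip{\xi_{j,z}}y$. This is constant in $z$ along any clean crossing inside $\Omega_j$. Within one cell, every horizontal crossing meets every vertical one. A lengthwise crossing of two adjacent cells contains a crossing of each. Therefore $\sigma_{j,z}$ takes a single value $\mu_j(y)$ on all clean crossings of all cells of $\Omega_j$.

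For a generator $s$ of $\cS_1$, choose a site $z$ on a clean crossing of its cell. Then $s\cdot\mu=\sum_js_j\sigma_{j,z}=0$. Hence $b(y)=\Lambda^{-1}\mu(y)$ lies in $\cC_1$. Adding $y'\in\cC_2\subseteq\Xi$ shifts each $\sigma_{j,z}$ by $(\Lambda\bar y')_j$, so $b(y+y')=b(y)+\bar y'$. By Lemma~\ref{lem:copy}, we may define $\lambda(y)$ as the class of $b(y)$. For bad syndromes we choose the representatives arbitrarily.

\emph{Jumps between good errors preserve $\lambda$.} Let $y$ and $y+\eta$ be good, with $\eta$ of weight at most $w$. If $\eta$ does not touch block $j$, it shifts every $\sigma_{j,z}$ by $(\Lambda\bar\eta)_j$. In any cell of $\Omega_j$, a horizontal clean crossing for $y$ meets a vertical clean crossing for $y+\eta$. So $\mu_j$ shifts by the same amount.

If blocks $j$ and $j+1$ are both untouched, their shifts are equal. By Eq.~(\ref{eq:kink}), the vector $b(y+\eta)-b(y)\in\cC_1$ then has no kink at $j$. It has at most $2w$ kinks in all, and so lies in $\cS_1$.

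Failure therefore requires a visit to a bad error. By detailed balance, the mean rate of jumps into the bad set is at most $\Gamma\pi(\text{bad})$. Thus
\begin{equation}
P_{\rm fail}(\tau)\le(1+\Gamma\tau)\,\pi(\text{bad}).
\end{equation}

\emph{Bad errors are rare.} We use the Fortuin-Kasteleyn representation~\cite{FK,ES}. Let $p=e^{-1/T}$. Consider pairs $(K,y)$, where $K$ is a subset of the generators and $y\in K^\perp$, with probability proportional to $(1-p)^{|K|}p^{|K^c|}$. Summing over $K$ gives $p^{E(y)}$, so $y$ has law $\pi$. Summing over $y$ gives $(1-p)^{|K|}p^{|K^c|}|K^\perp|$.

Adding one generator to $K$ reduces $|K^\perp|$ by a factor of at most $D$. Conditioned on the status of all the others, a generator is thus absent from $K$ with probability at most $Dp/(Dp+1-p)\le Dp$. Violated generators are absent from $K$. So any $R$ specified generators are all violated with probability at most $(Dp)^R$.

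There are at most $L^28^R$ chains of $R$ sites, and at most $(3\nu)^R$ ways to choose one generator on each site of a chain. Hence $\pi(\text{bad})\le L^2(24\nu Dp)^R\le L^22^{-R}$.
\end{proof}

\subsection{The mapping and a self-correcting toric code}

\begin{theorem}
\label{thm:map}
Take an $[[n,k,d]]_D$ qudit stabilizer code with $n-k$ independent generators. Suppose each generator acts on at most $c$ qudits and each qudit is acted on by at most $c$ generators. No geometric locality is assumed.

For all integers $h,R\ge1$ there is a local parafermion code on the $L\times L$ lattice, $L=16nhR$, that encodes $k$ qudits with distance at least $2h^2d$. It satisfies Eq.~(\ref{eq:fail}) for every bath of weight $w<d/4$ and temperature $T\le T_0$. The locality constants and $T_0>0$ depend only on $c$ and $D$.
\end{theorem}

\begin{proof}
Embed the code and apply Lemma~\ref{lem:fold} with $\ell=h^2$. The resulting code $\cS_1$ has distance at least $2h^2d$ and kink distance at least $d/2>2w$. Its generators have weight at most some $c_1$ depending only on $c$. Each layer has at most $M=16n$ modes and at most $M$ generators.

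Give each layer a square of $M\times M$ cells. Arrange the squares in an $h\times h$ array along a zigzag, so that consecutive layers share a side. Assign the $a$th generator of a layer to a cell in column $a$ of that layer's square. For the $i$th mode of layer $t$, let $\Omega$ contain row $i$ and column $i$ of each of the squares $t-1$, $t$, $t+1$ that exist. Add to $\Omega$ the column of every generator that acts on this mode, taken within that generator's square.

The set $\Omega$ is connected. Indeed, the crosses in adjacent squares join through their rows or their columns, and each added column meets row $i$ of its square. A cell lies in at most six crosses and in the column of at most one generator, so the congestion is at most $c_1+6$. Lemmas~\ref{lem:copy} and~\ref{lem:thermal} complete the proof.
\end{proof}

\begin{corollary}
\label{cor:toric}
For every $\epsilon>0$ there are $\delta>0$ and a family of local 2D parafermion codes that encode two qudits with distance $\Omega(L^{2-\epsilon})$. Below a fixed nonzero temperature, their memory time is $\exp[\Omega(L^\delta)]$ for every bath of bounded weight whose individual jump rates are bounded.
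\end{corollary}

\begin{proof}
Start from the $[[2R^2,2,R]]_D$ toric code~\cite{Kitaev2003,BB}. Drop one star and one plaquette to make the generators independent. Take $h=R^a$ for a fixed integer $a$, and put $\delta=1/(a+3)$. Then $L=32R^{a+3}$, and the distance is at least $2R^{2a+1}=\Omega(L^{2-5\delta})$. Choose $a$ so that $5\delta\le\epsilon$.

For fixed $w$, the total rate $\Gamma$ is polynomial in $L$, and $w<R/4$ for large $R$. By Eq.~(\ref{eq:fail}), $P_{\rm fail}(2^{R/2})\to0$, and $R=\Omega(L^\delta)$.
\end{proof}

For $\epsilon<1$ these codes are both self-correcting and free of string-like logical operators. They do not rely on any superselection rule.

\section{Conclusion}
\label{sec:end}

For odd $D$, two-dimensional parafermion codes are not subject to the distance bounds for qudit and Majorana codes. Tree codes are strictly local, have parity-violating logical operators, and reach distance $\Theta(N)$ instead of $O(\sqrt N)$. Strict locality still forces a bounded energy barrier, with or without parity conservation. When only the supports of the generators must be local, self-correction is possible in two dimensions.

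These results are statements about the error model of Ref.~\cite{GNK}, in which weight counts parafermion modes. Under the Jordan-Wigner transformation, a single-qudit operator can be a long product of the $\gamma_i$. The gain in distance does not extend to an environment that applies such operators directly. Likewise, the generators in Eq.~(\ref{eq:copy}) carry long Jordan-Wigner strings, so Corollary~\ref{cor:toric} does not conflict with Ref.~\cite{BT}. We do not claim that these generators can be realized by short-range interactions of electrons.

Two questions remain open. One is whether local 2D parafermion codes can exceed the tradeoff $kd=\Theta(N)$ obtained here. The other is whether linear distance is possible when $D>2$ is a power of two, where the factor $2$ in Eq.~(\ref{eq:chord}) is neither zero nor invertible.

\begin{thebibliography}{99}
\bibitem{Kitaev2003} A. Kitaev, Ann. Phys. (N.Y.) \textbf{303}, 2 (2003).
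\bibitem{BT} S. Bravyi and B. Terhal, New J. Phys. \textbf{11}, 043029 (2009).
\bibitem{BPT} S. Bravyi, D. Poulin, and B. Terhal, Phys. Rev. Lett. \textbf{104}, 050503 (2010).
\bibitem{Haah} J. Haah, Phys. Rev. A \textbf{83}, 042330 (2011).
\bibitem{BDL} S. Balasubramanian, M. Davydova, and T.-C. Lin, arXiv:2605.10943.
\bibitem{Yuan} A. C. Yuan, arXiv:2612.02133.
\bibitem{BTL} S. Bravyi, B. M. Terhal, and B. Leemhuis, New J. Phys. \textbf{12}, 083039 (2010).
\bibitem{GNK} U. G\"ung\"ord\"u, R. Nepal, and A. A. Kovalev, Phys. Rev. A \textbf{90}, 042326 (2014).
\bibitem{Fendley} P. Fendley, J. Stat. Mech. (2012) P11020.
\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory \textbf{45}, 1827 (1999).
\bibitem{GGB} M. Grassl, W. Geiselmann, and T. Beth, arXiv:quant-ph/9910059.
\bibitem{TZ} J.-P. Tillich and G. Z\'emor, IEEE Trans. Inf. Theory \textbf{60}, 1193 (2014).
\bibitem{Hastings} M. B. Hastings, arXiv:1611.03790.
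\bibitem{LWH} T.-C. Lin, A. Wills, and M.-H. Hsieh, arXiv:2309.16104.
\bibitem{BW} N. Baspin and D. Williamson, arXiv:2410.10194.
\bibitem{AHHH} R. Alicki, M. Horodecki, P. Horodecki, and R. Horodecki, arXiv:0811.0033.
\bibitem{CLBT} S. Chesi, D. Loss, S. Bravyi, and B. M. Terhal, New J. Phys. \textbf{12}, 025013 (2010).
\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, 1999).
\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, Physica \textbf{57}, 536 (1972).
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D \textbf{38}, 2009 (1988).
\bibitem{BB} S. S. Bullock and G. K. Brennen, J. Phys. A \textbf{40}, 3481 (2007).
\end{thebibliography}

\end{document}
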